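\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\newcommand{\bepr}{\noindent{\em Proof.} }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]

\begin{document}

\title{The Burago--Ferleger--Kononenko estimate of the number of collisions is sharp}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $N$ hard spheres of comparable radii in $\R^d$, whose extreme masses have ratio $\mu$. Burago, Ferleger and Kononenko bounded the number of collisions by $(CN^{3/2}\sqrt\mu)^{N^2}$. We show that this is optimal, up to a constant factor in the exponent. In dimension $N/2$, spheres of almost equal radii can collide $\mu^{cN^2}$ times as soon as $\mu\ge N^2$, and $2^{cN^2}$ times with $\mu$ of order $N$. In every dimension $d\ge3$ and for large $\mu$, the maximal number of collisions is a power of $\mu$ whose exponent has the exact order $N\min(N,d)$.
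\end{abstract}

\section{Hard spheres of unequal masses}

We study $N$ spheres in $\R^d$, with no container and no external force. The $i$-th sphere has mass $m_i$, radius $r_i$ and center $y_i$. A configuration is a point $x=(y_1,\ldots,y_N)$ of $\R^{Nd}$, and this space carries the scalar product of the kinetic energy,
$$\la x,x'\ra=\sum_im_i\,y_i\cdot y_i'.$$
To a pair $e=\{i,j\}$ we attach its {\em gap}
$$g_e(x)=\frac{|y_i-y_j|-r_i-r_j}{\sqrt{1/m_i+1/m_j}}\,.$$
This is a convex function, whose gradient $\nu_e(x)$ is a unit vector. A {\em motion} is a continuous map $t\mapsto x(t)$, defined on a compact interval, which obeys the following rules.
\begin{itemize}
\item The gaps are non-negative. The velocity $v=\dot x$ is constant while they are all positive.
\item When $g_e$ vanishes, the pair $e$ undergoes an elastic collision:
\begin{equation}\label{eq:law}
v^+=v^-+\lambda\,\nu_e,\qquad\lambda=-2\la v^-,\nu_e\ra>0.
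\end{equation}
We call $\lambda$ the {\em strength} of the collision.
\item The collisions are finitely many and take place one at a time, in the interior of the interval. This is the generic situation.
\end{itemize}
We denote by $K(N,d,\mu)$ the supremum of the number of collisions over all motions of $N$ spheres in $\R^d$ such that
$$m_{\max}\le\mu\,m_{\min},\qquad r_{\max}\le2\,r_{\min}.$$
It is non-decreasing in each argument. The letters $c$ and $C$ stand for positive absolute constants.

\section{Results}

Burago, Ferleger and Kononenko \cite{BFK} proved that, in any dimension, the number of collisions is at most
\begin{equation}\label{eq:BFK}
\left(32\sqrt{\frac{m_{\max}}{m_{\min}}}\;\frac{r_{\max}}{r_{\min}}\,N^{3/2}\right)^{N^2}.
\end{equation}
The exponent counts the pairs of spheres. It is reasonable to doubt that each pair can really contribute its own factor. Our main result says that a fixed proportion of them can.

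\begin{thm}\label{th:main}
Let $k\ge4$ and $p\ge3$ be integers. There exists a motion of $10k+4$ spheres in $\R^{5k+1}$, with
$$\frac{m_{\max}}{m_{\min}}\le50\,k\,p^2,\qquad\frac{r_{\max}}{r_{\min}}\le1+\frac1k\,,$$
which has at least $(p-1)^{k(k+2)}$ collisions.
\end{thm}

\begin{cor}\label{c:sharp}
If $N$ is large enough and $d\ge N/2$, then
\begin{equation}\label{eq:sharp}
\mu^{N^2/600}\le K(N,d,\mu)\le\mu^{2N^2}\qquad\hbox{for every }\mu\ge N^2.
\end{equation}
Moreover $K(N,d,45N)\ge2^{N^2/101}$.
\end{cor}

In lower dimension the bound (\ref{eq:BFK}) is no longer sharp, and we determine the exponent which replaces $N^2$.

\begin{thm}\label{th:dim}
Let $N\ge5$, $d\ge3$ and $n=\min(N,d)$. Then
\begin{equation}\label{eq:low}
K(N,d,\mu)\ge\mu^{cNn}\qquad\hbox{for every }\mu\ge Cn^2,
\end{equation}
while for every $\mu\ge1$,
\begin{equation}\label{eq:up}
K(N,d,\mu)\le2^{N^4}(N\mu)^{CNn}\qquad\hbox{and}\qquad K(N,d,\mu)\le(N\mu)^{C7^dN}.
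\end{equation}
\end{thm}

\paragraph{Comments.}
\begin{itemize}
\item Once $\mu$ is large in terms of $N$, Theorem \ref{th:dim} gives
$$c\,N\min(N,d)\log\mu\le\log K(N,d,\mu)\le C\,N\min(N,d)\log\mu.$$
In the physical space $\R^3$, the number $\log K$ has order $N\log\mu$ as soon as $\mu\ge\max(N,C)$.
\item With $\mu=N^2$, the corollary yields $N^{cN^2}$ collisions. This is the size of (\ref{eq:BFK}), reached with a polynomial mass ratio and almost equal radii.
\item Smaller mass ratios are covered by Proposition \ref{p:chain}. It gives $2^{cN\min(N,d,\mu)}$ collisions whenever $\min(N,d,\mu)\ge C$.
\item The examples are not isolated: the collisions are transversal, so they persist for an open set of initial data.
\item Unequal masses are essential to our construction. We do not settle the order of growth for identical spheres.
\end{itemize}

Let us place these statements among the earlier ones. The finiteness of the set of collisions was a question of Sinai, answered by Vaserstein \cite{Vas}; see also Illner \cite{Ill}. For identical spheres, Serre \cite{Ser1} considered (\ref{eq:BFK}) much too large to be accurate, and he proved in \cite{Ser1,Ser2} that the significant collisions are only polynomially many. Burdzy \cite{Bur} then obtained the bound $N^{C5^dN}$ for all collisions of identical spheres. The second inequality in (\ref{eq:up}) extends his result to unequal masses. In the first one, the exponent of $\mu$ is linear in the dimension instead of exponential.

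The published lower bounds are far from (\ref{eq:BFK}). For identical spheres, Burdzy \& Duarte \cite{BD1} found $N^3/27$ collisions. Burago \& Ivanov \cite{BI} reached $2^{\lfloor N/2\rfloor}$ in dimension three, and Qiu \cite{Qiu} did so in the plane. For unequal masses, three particles on a line can collide about $\sqrt\mu$ times, see Galperin \cite{Gal}, and nearly equal masses on a line allow a cubic number of collisions \cite{KS}. We know of no earlier example in which the exponent is quadratic in $N$.

\paragraph{Plan of the paper.}
Section \ref{s:virt} introduces the main device, the elimination of walls in a polyhedral billiard. It shows that a cone of a particular shape, called a comb, multiplies the number of collisions by $p-1$ at each tooth. Section \ref{s:tools} gathers three elementary tools. In Section \ref{s:low} we arrange $O(k)$ spheres so that, after one elimination, their contacts form a comb with more than $k^2$ teeth. Section \ref{s:up} proves the upper estimates and is independent of the constructions.

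\section{Virtual walls}\label{s:virt}

\subsection{Trajectories in a cone}

A {\em cone} is a finite family of unit vectors $\nu_e$ in a Euclidean space, called {\em walls}. The gap of a point $x$ at the wall $e$ is $\la x,\nu_e\ra$. A {\em trajectory} is a continuous piecewise affine map on a compact interval, whose gaps are positive except at finitely many interior times. At such a time, we require that the walls with zero gap be pairwise orthogonal. The velocity then undergoes the product of the corresponding reflections, and we count one collision for each of these walls. At other times the velocity is constant. The trajectory is {\em simple} if it meets one wall at a time.

The possible sequences of collisions depend only on the Gram matrix of the walls. The next lemma is a form of \cite[Lemma 3.7]{BI}.

\begin{lemma}\label{l:simple}
Every trajectory can be replaced by a simple one, with the same number of collisions at each wall.
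\end{lemma}

\bepr
Keep the initial velocity and move the initial position by a small vector $\xi$. Near a collision time, the gaps of the walls involved are orthogonal coordinates, and they evolve independently. Each of them bounces once, with the delay
$$\frac{\la O\xi,\nu_e\ra}{|\la v^-,\nu_e\ra|}\,,$$
where $O$ is the product of the earlier reflections. Afterwards the velocity is the same as in the original trajectory. For two orthogonal walls, these delays are distinct linear forms in $\xi$. Thus it suffices to take $\xi$ outside finitely many hyperplanes.
\enpr

\subsection{Elimination}

A particle which enters a wedge of angle $\pi/2p$ parallel to one side leaves it by reversing its path. Seen from far away, the wedge acts as a single wall. This classical consequence of unfolding also underlies the generalized Newton's cradles of \cite{HCO}. We need a version in which the side of the wedge is made of several walls, and these may be shared among many wedges.

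Split the walls of a cone into two sets $E$ and $J$. We say that $J$ {\em can be eliminated} if the vectors $(\nu_j)_{j\in J}$ are orthonormal and there are numbers $\gamma_j>0$ such that each $e\in E$ is of one of two kinds.
\begin{itemize}
\item The wall $\nu_e$ is orthogonal to every $\nu_j$. We then put $p_e=1$ and $J_e=\emptyset$.
\item The orthogonal projection of $\nu_e$ on ${\rm Span}(\nu_j)$ equals $-\cos\theta_e\,\sigma_e$. Here $\theta_e=\pi/2p_e$ for an integer $p_e\ge2$, and $\sigma_e$ is the unit vector in the direction of $\sum_{j\in J_e}\gamma_j\nu_j$ for some $J_e\subset J$.
\end{itemize}
The {\em virtual wall} $\bar\nu_e$ is the projection of $\nu_e$ on ${\rm Span}(\nu_j)^\bot$, normalized to unit length. The family $(\bar\nu_e)_{e\in E}$ is the {\em reduced cone}.

\begin{lemma}\label{l:elim}
Suppose that the reduced cone has a trajectory with $n_e$ collisions at $\bar\nu_e$. Then the original cone has a trajectory with $p_en_e$ collisions at each $e\in E$, and with
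$$\sum_{e\,:\,j\in J_e}(p_e-1)\,n_e$$
collisions at each $j\in J$.
\end{lemma}

\bepr
We may assume that the given trajectory $\bar x$ is simple and lies in ${\rm Span}(\nu_j)^\bot$. For small $\eta>0$, consider the shifted path
$$x(t)=\bar x(t)+\eta\sum_{j\in J}\gamma_j\nu_j.$$
Its gaps at the walls of $J$ are positive constants, and its gaps at the walls with $p_e=1$ are those of $\bar x$. If $p_e\ge2$, then
$$\nu_e=\sin\theta_e\,\bar\nu_e-\cos\theta_e\,\sigma_e,$$
and $h:=\la x,\sigma_e\ra$ is a positive constant of order $\eta$. Therefore the gap of $x$ at $e$ is positive, except in a time window of length $O(\eta)$ around each collision of $\bar x$ with $\bar\nu_e$. These windows are disjoint.

In such a window we modify only the two coordinates $(u,s)=(\la x,\bar\nu_e\ra,\la x,\sigma_e\ra)$. The constraints of the wall $e$ and of the walls in $J_e$ read
$$u\sin\theta_e\ge s\cos\theta_e,\qquad s\ge0.$$
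They define a wedge of angle $\theta_e$, which the point $(u,s)$ enters along the line $s=h$. We let it follow the billiard trajectory in this wedge. The unfolded trajectory is the line $s=h$ itself. It crosses the rays of polar angles $\theta_e,2\theta_e,\ldots,(2p_e-1)\theta_e$, and the last sector is folded back by $(u,s)\mapsto(-u,s)$. Hence the point hits the wall $e$ exactly $p_e$ times and the side $s=0$ exactly $p_e-1$ times. At the end of the window, it has rejoined the shifted path.

Throughout the window, the projection of $x$ on ${\rm Span}(\nu_j)_{j\in J_e}$ is $s\,\sigma_e$. The walls of $J_e$ are therefore hit simultaneously, and the product of their reflections acts on the velocity as the reflection along $\sigma_e$. The other gaps in $J$ are unchanged. The other gaps in $E$ remain positive, because $\bar x$ is simple and $x-\bar x=O(\eta)$. We have thus obtained a trajectory with the stated collisions.
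\enpr

\subsection{Combs}

Fix an integer $p\ge3$, and put
\begin{equation}\label{eq:rho}
\theta=\frac\pi{2p}\,,\qquad\rho=\left(\cos^2\theta-\frac{\epsilon^2}{\sin^2\theta}\right)^{1/2},
\end{equation}
where $\epsilon>0$ is small. A {\em comb with $L$ teeth} is a cone with walls $T_1,\ldots,T_L$ and $S_1,\ldots,S_L$ such that
$$\la T_\ell,T_{\ell+1}\ra=-\epsilon,\quad\la T_\ell,S_\ell\ra=-\rho\quad(\ell<L),\qquad\la T_L,S_L\ra=-\cos\theta,$$
all other pairs of distinct walls being orthogonal.

\begin{prop}\label{p:comb}
A comb with $L$ teeth has a trajectory with at least $(p-1)^L$ collisions.
\end{prop}

\bepr
For $1\le\ell\le L$, let ${\cal C}_\ell$ be the cone with walls $T_1,S_1,\ldots,T_{\ell-1},S_{\ell-1}$, as in the comb, and one more wall $\bar T_\ell$. The latter satisfies $\la T_{\ell-1},\bar T_\ell\ra=-\epsilon/\sin\theta$ and is orthogonal to the others.

Eliminating $\{S_L\}$ from the comb gives ${\cal C}_L$. In ${\cal C}_\ell$ with $\ell\ge2$, the pair $\{S_{\ell-1},\bar T_\ell\}$ is orthonormal, and $T_{\ell-1}$ is the only other wall not orthogonal to it. The projection of $T_{\ell-1}$ has negative coordinates, and its squared norm is $\rho^2+\epsilon^2/\sin^2\theta=\cos^2\theta$. So this pair can be eliminated, and the reduced cone is ${\cal C}_{\ell-1}$.

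The cone ${\cal C}_1$ has a single wall, and we start from a trajectory which hits it once. By Lemma \ref{l:elim} and induction, ${\cal C}_\ell$ has a trajectory with $(p-1)^{\ell-1}$ collisions at $\bar T_\ell$. A last application gives $p(p-1)^{L-1}$ collisions at $T_L$ in the comb.
\enpr

\section{Auxiliary tools}\label{s:tools}

\subsection{Angles between contacts}

Let $G_{ij}$ be the gradient of $|y_i-y_j|$ for the kinetic scalar product, so that $\nu_{ij}=G_{ij}/|G_{ij}|$. Let $\omega_{ij}\in\R^d$ be the unit vector pointing from $y_i$ to $y_j$. For distinct $i,j,l$ we have
\begin{equation}\label{eq:gram}
|G_{ij}|^2=\frac1{m_i}+\frac1{m_j}\,,\qquad\la G_{ij},G_{il}\ra=\frac{\omega_{ij}\cdot\omega_{il}}{m_i}\,.
\end{equation}
Disjoint pairs have orthogonal gradients.

\subsection{From a cone to the spheres}

The passage through the tangent cone is due to Burago \& Ivanov \cite[Lemma 2.2]{BI}. We allow some contacts to be discarded.

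\begin{lemma}\label{l:lift}
Let $x^0$ be a configuration without overlap, and let $E$ be a set of pairs in contact. Suppose that some vector $\xi$ satisfies $\la\xi,\nu_e(x^0)\ra=0$ for $e\in E$, and $\la\xi,\nu_e(x^0)\ra>0$ for every other pair in contact. If the cone $(\nu_e(x^0))_{e\in E}$ has a trajectory with $Z$ collisions, then the spheres have a motion with $Z$ collisions.
\end{lemma}

\bepr
Make the trajectory simple and add to it a large multiple of $\xi$. It then has positive gaps at the discarded contacts. For each pair in contact, the function $z\mapsto\eta^{-1}g_e(x^0+\eta z)$ tends to $\la z,\nu_e(x^0)\ra$ in $C^1$ on bounded sets as $\eta\to0$. For the other pairs it tends to $+\infty$. A finite sequence of transversal reflections, each at a single wall, persists under a $C^1$-small change of the walls. It remains to scale space and time by $\eta$.
\enpr

\subsection{Almost obtuse families}

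The following is a stable version of Rankin's bound \cite{Ran} on vectors with pairwise obtuse angles.

\begin{lemma}\label{l:obtuse}
If $\ell$ unit vectors of $\R^D$ have pairwise scalar products at most $1/4D$, then $\ell\le3D$.
\end{lemma}

\bepr
Let $(b_{ij})$ be the Gram matrix and $\eta=1/4D$. For $i\ne j$ we have $(b_{ij}+1)(b_{ij}-\eta)\le0$, that is $b_{ij}^2\le\eta-(1-\eta)b_{ij}$. Positivity of the matrix gives $\sum_{i\ne j}b_{ij}\ge-\ell$. Since the rank is at most $D$ and the trace is $\ell$,
$$\frac{\ell^2}D\le\sum_{i,j}b_{ij}^2\le2\ell+\eta\,\ell^2.$$
Hence $\ell\le8D/3$.
\enpr

\section{The lower estimates}\label{s:low}

We keep the notation (\ref{eq:rho}). The configurations below depend continuously on $\epsilon$, down to $\epsilon=0$. Strict inequalities on masses and distances may therefore be checked at $\epsilon=0$, after which we fix a small $\epsilon>0$.

\subsection{A comb in dimension three}

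We begin with the simplest realization of a comb, which needs no preliminary elimination. Chains with pendant spheres also appear, for equal masses, in \cite{Qiu}.

\begin{prop}\label{p:three}
For $l\ge1$ and $p\ge3$, we have $K(4l+1,3,p^2)\ge(p-1)^{2l}$.
\end{prop}

\bepr
All the spheres have diameter $1$. Let $X_0=0,X_1,\ldots,X_{2l}$ be the lattice path whose steps are $\vec e_1,\vec e_2,\vec e_3,\vec e_1,\ldots$ in turn. For odd $\ell$, place a sphere of mass $1$ at $X_\ell$. Place spheres of mass $1/w$ at the other vertices of the path, and at the pendant points $2X_\ell-X_{\ell\pm1}$ with $\ell$ odd. The value of $w$ is given below.

The centers of the light spheres have odd coordinate sums, and those of the heavy spheres have even sums. The heavy centers with sum $2$ are $(1,1,0)$, $(2,0,0)$ and $(0,1,1)$. The second is at distance $\sqrt3$ from $X_3$, and the third is at distance $\sqrt3$ from $X_1$. Since the pattern is invariant under a screw motion, the centers are distinct and the only contacts are those of the path and of the pendant spheres. The contact graph is a tree, so we may perturb the angles one sphere at a time.

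At a light sphere, we take the directions of the four neighbours to be
$$\vec a,\qquad\vec b,\qquad-\cos\phi\,\vec a+\sin\phi\,\vec c,\qquad-\cos\phi\,\vec b-\sin\phi\,\vec c,$$
where $(\vec a,\vec b,\vec c)$ is orthonormal and the first two directions lead to the pendant spheres. At an interior heavy vertex of the path, we let the two contacts make an angle $\psi$. The parameters are defined by
$$\cos\phi=\rho(1+w),\qquad\sin^2\phi=\epsilon(1+w),\qquad w\cos\psi=-\epsilon(1+w).$$
As $\epsilon\to0$, we have $\phi\to0$, $\psi\to\pi/2$ and $w\to1/\cos\theta-1$, which lies in $(p^{-2},1)$.

Let $T_\ell$ be the wall of the contact $\{X_{\ell-1},X_\ell\}$, and let $S_\ell$ be that of the pendant contact nearly opposite to it. By (\ref{eq:gram}), we have $\la T_\ell,T_{\ell+1}\ra=-\epsilon$ and $\la T_\ell,S_\ell\ra=-\rho$, and the other products vanish. A small change in the mass of the last pendant sphere gives $\la T_{2l},S_{2l}\ra=-\cos\theta$. We conclude with Proposition \ref{p:comb} and Lemma \ref{l:lift}.
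\enpr

\subsection{A dense cluster}\label{ss:dense}

We now prove Theorem \ref{th:main}. We want each of $k$ light spheres to oscillate in more than $k$ nearly orthogonal directions, between heavy spheres which are shared by all the light ones. In such a dense contact graph, most pairs of contacts at a sphere make an angle close to $\pi/3$, so their walls are far from orthogonal. We remedy this by resting each sphere against an {\em anvil}. Eliminating the contacts with the anvils removes the common component of the walls.

\paragraph{The spheres.}
Put
$$w=\frac{1-\cos\theta}{20}\,,\qquad\alpha^2=\frac12-\frac wk\,,\qquad\beta^2=\frac12+\frac wk\,,$$
with $\alpha,\beta>0$, and
$$B=\frac wk+\frac{\beta^2}{k-1}\,,\qquad\sigma=\frac wk-wB.$$
Since $\theta^2/3\le1-\cos\theta\le1-\cos(\pi/6)$, we have $100<1/w<25p^2$. Then $0.5<kB<0.7$, so that
\begin{equation}\label{eq:sigma}
0.3\,\frac wk<\sigma<0.5\,\frac wk\,.
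\end{equation}

Let $\cal A$ be the set of the $4k+2$ symbols
$$b_1,\ldots,b_k,\quad c_0,\ldots,c_k,\quad b_1^*,\ldots,b_k^*,\quad c_0^*,\ldots,c_k^*.$$
Put $\epsilon_a=\epsilon$ if $a$ is one of $c_1,\ldots,c_{k-1}$, and $\epsilon_a=0$ otherwise. Define
$$w_a=\frac{2wB+\epsilon_a}{2B-\epsilon_a}\,,\qquad\tau_a=\frac{wB}{w_a}-\frac wk\,.$$
When $\epsilon_a=0$, these reduce to $w_a=w$ and $\tau_a=\beta^2/(k-1)$. In all cases they solve the two equations
\begin{eqnarray}
(\beta^2-\sigma)+w_a(\alpha^2-\tau_a) & = & \frac{1+w_a}2\,, \label{eq:half}\\
w_a\left(\tau_a-\frac{\beta^2}{k-1}\right) & = & -\epsilon_a\,\frac{1+w_a}2\,. \label{eq:cross}
\end{eqnarray}
Indeed, (\ref{eq:half}) says that $w_a(\tau_a+w/k)=wB$, and then (\ref{eq:cross}) says that $(w_a-w)B=\epsilon_a(1+w_a)/2$.

The system consists of the following $10k+4$ spheres in $\R^{k-1}\oplus\R^{4k+2}$.
\begin{itemize}
\item There are $k$ {\em light} spheres, of mass $1$ and radius $\beta^2$. Their centers $h_1,\ldots,h_k$ form a regular simplex in $\R^{k-1}$, with $|h_j|=\beta$ and $h_j\cdot h_{j'}=-\beta^2/(k-1)$.
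\item For each $a\in\cal A$ there is a {\em heavy} sphere, of mass $1/w_a$ and radius $\alpha^2$. Its center $z_a\in\R^{4k+2}$ satisfies $|z_a|=\alpha$ and is specified below.
\item Each of these spheres has an anvil of the same radius. The anvil of the $j$-th light sphere has center $(1+2\beta)h_j$ and mass $M=\beta^2/\sigma-1$. That of the heavy sphere $a$ has center $(1+2\alpha)z_a$ and mass $M_a=(\alpha^2/\tau_a-1)/w_a$.
\end{itemize}
By (\ref{eq:sigma}), all the masses lie in $[1,2k/w)$. Their ratio is thus less than $50kp^2$. The ratio of the radii is $\beta^2/\alpha^2<1+1/k$.

Define symmetric coefficients $\Gamma_{aa'}$ for $a\ne a'$ as follows.
\begin{itemize}
\item For an unstarred symbol $a$, put $\Gamma_{aa^*}=-\rho$, except that $\Gamma_{c_kc_k^*}=-\cos\theta$.
\item Put $\Gamma_{b_ib_{i+1}}=-\epsilon$. Put also $\Gamma_{c_jb_1}=-\epsilon$ for even $j$, and $\Gamma_{c_jb_k}=-\epsilon$ for odd $j$.
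\item The remaining coefficients vanish.
\end{itemize}
We choose the centers $z_a$ so that
\begin{equation}\label{eq:z}
|z_a|^2=\alpha^2,\qquad z_a\cdot z_{a'}=\frac12\sqrt{(1+w_a)(1+w_{a'})}\;\Gamma_{aa'}-\sigma\quad(a\ne a').
\end{equation}
This is possible because the matrix (\ref{eq:z}) is positive definite. In fact, at $\epsilon=0$ it is strictly diagonally dominant:
$$\alpha^2-\frac{1+w}2\cos\theta-(4k+1)\sigma\ge\frac{1-\cos\theta}2-3w>0.$$
We take for the $z_a$ the columns of its square root. They are linearly independent.

\paragraph{The contacts.}
Each light sphere touches each heavy one, since $|h_j-z_a|=1=\alpha^2+\beta^2$. Each anvil touches its own sphere. There is no other contact and no overlap, for the following reasons. The products $z_a\cdot z_{a'}$ are negative, hence
$$|z_a-z_{a'}|^2>2\alpha^2>(2\alpha^2)^2.$$
Since $2\beta^2<k/(k-1)$, we also have
$$|h_j-h_{j'}|^2=\frac{2k\beta^2}{k-1}>(2\beta^2)^2.$$
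Finally, the center of an anvil has norm larger than $1.6$, and its scalar product with every other center, except that of its own sphere, is non-positive.

We retain all the contacts with anvils. Among the contacts $(j,a)$ between a light and a heavy sphere, we retain those for which $a$ is one of
$$c_{j-1},\ b_1,\ldots,b_k,\ c_j,$$
or one of the corresponding starred symbols. To discard the others, displace the $j$-th light sphere by a vector of $\R^{4k+2}$ which is orthogonal to the retained $z_a$ and has a negative product with the remaining ones. Such a vector exists by linear independence. This provides the vector $\xi$ of Lemma \ref{l:lift}.

\paragraph{Elimination of the anvils.}
The contacts with anvils are disjoint pairs, so their walls are orthonormal. Let $G_{ja}$ be the gradient attached to a retained contact $(j,a)$. Its squared norm is $1+w_a$. It is orthogonal to the walls of all anvils but two, those of $j$ and of $a$. By (\ref{eq:gram}), its coordinates along these two walls are negative, and their squares are
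\begin{equation}\label{eq:proj}
\frac{\beta^2}{1+1/M}=\beta^2-\sigma,\qquad\frac{w_a^2\alpha^2}{w_a+1/M_a}=w_a(\alpha^2-\tau_a).
\end{equation}
By (\ref{eq:half}), the sum of these squares is $\frac12|G_{ja}|^2=\cos^2(\pi/4)\,|G_{ja}|^2$. The first square is the same for all contacts, and the second depends only on $a$. The anvil walls can therefore be eliminated, with $p_e=2$ for every $e=(j,a)$. The numbers $\gamma$ are the square roots of the quantities (\ref{eq:proj}).

Let $\bar G_{ja}$ be the projection of $G_{ja}$ on the orthogonal complement of the anvil walls. Then $|\bar G_{ja}|^2=(1+w_a)/2$. For $a\ne a'$ and $j\ne j'$, formulas (\ref{eq:gram}) and (\ref{eq:proj}) give
\begin{eqnarray*}
\la\bar G_{ja},\bar G_{ja'}\ra & = & (z_a\cdot z_{a'}+\beta^2)-(\beta^2-\sigma),\\
\la\bar G_{ja},\bar G_{j'a}\ra & = & w_a\left(\alpha^2-\frac{\beta^2}{k-1}\right)-w_a(\alpha^2-\tau_a),\\
\la\bar G_{ja},\bar G_{j'a'}\ra & = & 0.
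\end{eqnarray*}
In view of (\ref{eq:z}) and (\ref{eq:cross}), the virtual walls satisfy
\begin{equation}\label{eq:virt}
\la\bar\nu_{ja},\bar\nu_{ja'}\ra=\Gamma_{aa'},\qquad\la\bar\nu_{ja},\bar\nu_{j'a}\ra=-\epsilon_a,\qquad\la\bar\nu_{ja},\bar\nu_{j'a'}\ra=0.
\end{equation}

List the retained contacts with unstarred symbols, for $j=1,\ldots,k$ in succession, in the order
$$(j,c_{j-1}),\ (j,b_1),\ldots,(j,b_k),\ (j,c_j)\qquad\hbox{if $j$ is odd},$$
$$(j,c_{j-1}),\ (j,b_k),\ldots,(j,b_1),\ (j,c_j)\qquad\hbox{if $j$ is even}.$$
Call their virtual walls $T_1,\ldots,T_L$, with $L=k(k+2)$. If $T_\ell=\bar\nu_{ja}$, put $S_\ell=\bar\nu_{ja^*}$. For $0<j<k$, the symbol $c_j$ is retained by the light spheres $j$ and $j+1$ only. Hence (\ref{eq:virt}) says precisely that the reduced cone is a comb with $L$ teeth. Theorem \ref{th:main} follows from Proposition \ref{p:comb}, Lemma \ref{l:elim} and Lemma \ref{l:lift}.

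\bigskip

To deduce Corollary \ref{c:sharp}, take $k=\lfloor(N-4)/10\rfloor$. Then $5k+1\le N/2$, and $k(k+2)\ge N^2/101$ for large $N$. The choice $p=3$ gives the last assertion. If $\mu\ge N^2$, the choice $p=\lfloor(\mu/5N)^{1/2}\rfloor$ gives $p-1\ge\mu^{1/5}$ for large $N$, whence the lower bound in (\ref{eq:sharp}). The upper bound is a consequence of (\ref{eq:BFK}).

\subsection{Chains of clusters}

\begin{prop}\label{p:chain}
For $k\ge4$, $p\ge3$ and $R\ge1$, we have
$$K\left(R(10k+4),\,20k+4,\,50kp^2\right)\ge(p-1)^{Rk(k+2)}.$$
\end{prop}

\bepr
Take $R$ clusters as above. In all but the last one, use the ordinary value $\Gamma_{c_kc_k^*}=-\rho$. Split $\R^{20k+4}$ into four orthogonal copies $V_0,\ldots,V_3$ of $\R^{5k+1}$. Place the $r$-th cluster in a translate of $V_{r\bmod4}$, in such a way that its heavy sphere $c_k$ coincides with the heavy sphere $c_0$ of the next cluster. These two spheres have the same mass and radius, and we merge them into one, which keeps both anvils.

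We check that no new contact appears at $\epsilon=0$. Consider two spheres which share no cluster. For some $r<r'$, the vector joining their centers has the form
$$\zeta+Z_{r+1}+\cdots+Z_{r'-1}+\zeta'.$$
Here $Z_s$ joins $c_0$ to $c_k$ in the $s$-th cluster and depends only on $s\bmod4$, while $\zeta$ and $\zeta'$ join two distinct centers of the clusters $r$ and $r'$ respectively. Every term has length at least $2\alpha^2$. If $r'-r\le3$, then $\zeta$ and $\zeta'$ are alone in their subspaces. If $r'-r\ge4$, then two of the subspaces contain neither $\zeta$ nor $\zeta'$, and each of these two receives a positive multiple of some $Z_s$. In both cases the distance is at least $2\sqrt2\,\alpha^2>2\beta^2$.

At a shared sphere, denote by $h_k$ and $z=z_{c_k}$ the vectors of the earlier cluster, and by $h_1'$ and $z'=z_{c_0}$ those of the later one. These four vectors are pairwise orthogonal. Rotate all the later clusters together about the center of the shared sphere, in the plane of $h_k$ and $h_1'$, until
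$$h_k\cdot h_1'=-\epsilon\,\frac{1+w}{2w}\,.$$
The angle of rotation tends to zero with $\epsilon$, and the other five orthogonality relations are preserved. Thus the anvil walls of each cluster remain orthogonal to all the retained walls of the other clusters. The elimination and the discarding of contacts go through unchanged. By (\ref{eq:gram}), the only new non-zero product of virtual walls is that of $(k,c_k)$ in the earlier cluster with $(1,c_0)$ in the later one. It equals
$$\frac{w\,h_k\cdot h_1'}{(1+w)/2}=-\epsilon.$$
After doing this at each junction, the reduced cone is a comb with $Rk(k+2)$ teeth. We conclude as before.
\enpr

We can now prove (\ref{eq:low}). If $n<100$, apply Proposition \ref{p:three} with $l=\lfloor(N-1)/4\rfloor\ge N/8$ and $p=\lfloor\sqrt\mu\rfloor$. If $n\ge100$, apply Proposition \ref{p:chain} with
$$k=\left\lfloor\frac n{25}\right\rfloor,\qquad R=\left\lfloor\frac N{11k}\right\rfloor,\qquad p=\left\lfloor\sqrt{\frac\mu{50k}}\right\rfloor.$$
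Then $20k+4\le d$, $R(10k+4)\le N$ and $Rk^2\ge Nn/1100$. In both cases, $\mu\ge Cn^2$ ensures that $p\ge3$ and $p-1\ge\mu^{1/5}$.

\section{The upper estimates}\label{s:up}

The centers remain in the span of the initial positions and velocities, so we may assume $d\le2N$. We normalize the masses to lie in $[1,\mu]$ and the radii in $[1/2,1]$. We put the center of mass at rest at the origin, and we take $|v|=1$. Set
$$D=Nd,\qquad Q=4N\sqrt{N\mu}\,,\qquad\kappa=4Q^2,\qquad H=20\kappa^2D.$$
All these numbers are at most $(N\mu)^C$. Notice that in every configuration without overlap,
\begin{equation}\label{eq:vir}
\la x,\nu_e(x)\ra=\frac{|y_i-y_j|}{\sqrt{1/m_i+1/m_j}}\ge\frac1{\sqrt2}\,.
\end{equation}

\subsection{Short intervals}\label{ss:short}

Call a time interval {\em short} if its length is at most $1/2H$ and if $|x|\le2Q^2$ on it. We fix such an interval. The centers are at mutual distances at least $1$, hence each vector $\nu_e(x(t))$ varies by at most $1/H$ over the interval.

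A {\em block} $I$ is a set of consecutive collisions. We denote by $\Lambda(I)$ the sum of their strengths, by $A(I)$ the set of the pairs involved, and by $\Delta_Iv$ the total change of $v$ across $I$. Let $x^0$ be any position taken in the interval. By (\ref{eq:vir}), we have $\la x^0,\nu_e(x(t))\ra\ge1/2$ throughout. Pairing (\ref{eq:law}) with $x^0$ gives
\begin{equation}\label{eq:chord}
\frac{\Lambda(I)}\kappa\le|\Delta_Iv|\le\Lambda(I).
\end{equation}
This is a local estimate of the total strength, in the spirit of \cite{Ser1,Ser2}.

Let $a_e=\la v,\nu_e(x)\ra$ be the rate of change of the gap. Because $g_e$ is convex, $a_e$ is non-decreasing between collisions. Therefore, if $I$ is the block of the collisions between the times $s<t$, then for every time $\tau$ in the interval,
\begin{equation}\label{eq:rate}
a_e(t)-a_e(s)\ge\la\Delta_Iv,\nu_e(x(\tau))\ra-\frac{\Lambda(I)}H\,.
\end{equation}
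Also, $a_e$ decreases by at most $\lambda$ at a collision of strength $\lambda$. It is negative just before a collision of the pair $e$, and positive just after. Consequently
\begin{equation}\label{eq:active}
a_e(s)\le\Lambda(I)\quad\hbox{and}\quad a_e(t)\ge-\Lambda(I)\qquad\hbox{for every }e\in A(I).
\end{equation}

\begin{lemma}\label{l:drop}
If $J\subset I$ are non-empty blocks and $\Lambda(J)\le\Lambda(I)/H$, then $A(J)\ne A(I)$.
\end{lemma}

\bepr
Suppose that $A(J)=A(I)$. Let $F$ be the part of $I$ which follows $J$, and let $t$ be a time separating $J$ from $F$. Consider a collision in $F$, of the pair $e$ at time $\tau$. We have $a_e(\tau-)+a_e(\tau+)=0$, and $a_e(t)\ge-\Lambda(J)$ by (\ref{eq:active}). Applying (\ref{eq:rate}) between $t$ and $\tau\pm$, we obtain
$$\la v(\tau+)+v(\tau-)-2v(t),\nu_e(x(\tau))\ra\le2\Lambda(J)+\frac{2\Lambda(F)}H\,.$$
After multiplication by the strength, the left-hand side becomes $|v(\tau+)-v(t)|^2-|v(\tau-)-v(t)|^2$. Summing over $F$ and using (\ref{eq:chord}), we find
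$$\frac{\Lambda(F)^2}{\kappa^2}\le|\Delta_Fv|^2\le\Lambda(F)\left(2\Lambda(J)+\frac{2\Lambda(F)}H\right).$$
Hence $\Lambda(F)\le4\kappa^2\Lambda(J)$. By time reversal, the same bound holds for the part of $I$ which precedes $J$. Thus $\Lambda(I)\le9\kappa^2\Lambda(J)<H\Lambda(J)$, a contradiction.
\enpr

\begin{prop}\label{p:short}
If $m\ge1$ distinct pairs collide in a short interval, then the number of collisions in it is at most
$$\min\left((3H^2)^m,\ 2^{m^2}(3H^2)^{3D+1}\right).$$
\end{prop}

\bepr
We build a tree of blocks, whose root is the block of all collisions. Given a node $I$, write $\Lambda=\Lambda(I)$ and cut $I$ into consecutive pieces, from left to right. Each piece is either a single collision of strength larger than $\Lambda/H^2$, which we call a {\em leaf}, or a maximal block of total strength at most $\Lambda/H^2$, which we call {\em small}. Two consecutive pieces have total strength larger than $\Lambda/H^2$. So there are at most $3H^2$ pieces.

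For each set $B$ of pairs, consider the small pieces $J$ with $A(J)=B$, if there are any. Let $I_B$ be the smallest block containing them all.
\begin{itemize}
\item If $\Lambda(I_B)\le\Lambda/H$, then $I_B$ is a child of $I$, {\em of the first kind}.
\item Otherwise each of these pieces is a child of $I$, {\em of the second kind}.
\end{itemize}
The children and the leaves cover $I$, and together they number at most $3H^2$. By Lemma \ref{l:drop}, the set $A$ strictly decreases from a node to a child. A branch therefore has at most $m$ nodes, and every collision is a leaf of some node. This gives the bound $(3H^2)^m$.

We claim that a branch has at most $3D$ steps of the second kind. For such a step, let $F$ be the block lying strictly between the first and the last small pieces with $A(J)=B$. Then
$$\Lambda(F)>\frac\Lambda H-\frac{2\Lambda}{H^2}\ge\frac\Lambda{2H}\,.$$
Every $e\in B$ collides in both of these pieces. By (\ref{eq:active}), we have $a_e\ge-\Lambda/H^2$ at the beginning of $F$ and $a_e\le\Lambda/H^2$ at its end. Then (\ref{eq:rate}) yields, for every time $\tau$,
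\begin{equation}\label{eq:obt}
\la\Delta_Fv,\nu_e(x(\tau))\ra\le\frac{2\Lambda}{H^2}+\frac{\Lambda(F)}H\le\frac{5\Lambda(F)}H\qquad(e\in B).
\end{equation}
Let $F'$ be the block attached in the same way to a later step of the second kind in the branch. It involves only pairs of $B$. Hence $\Delta_{F'}v$ is a combination of vectors $\nu_e(x(\tau))$ with $e\in B$, with positive coefficients whose sum is $\Lambda(F')$. By (\ref{eq:obt}) and (\ref{eq:chord}),
$$\la\Delta_Fv,\Delta_{F'}v\ra\le\frac{5\Lambda(F)\Lambda(F')}H\le\frac1{4D}\,|\Delta_Fv|\,|\Delta_{F'}v|.$$
The vectors $\Delta_Fv$ are non-zero, and the claim follows from Lemma \ref{l:obtuse}.

A leaf is determined by a path from the root. There are fewer than $2^m$ possibilities for the sequence of the kinds of its at most $m-1$ steps. A step of the first kind offers at most $2^m$ choices. A step of the second kind offers at most $3H^2$, and so does the final choice of the leaf. This gives the bound $2^{m^2}(3H^2)^{3D+1}$.
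\enpr

We always have $m\le N^2/2$. We also have $m\le7^dN$: two centers whose spheres collide in a short interval are initially at distance at most $3$, and the balls of radius $1/2$ about the centers are disjoint. Thus a short interval contains at most
\begin{equation}\label{eq:L}
{\cal L}:=\min\left(2^{N^4}(N\mu)^{CNd},\ (N\mu)^{C7^dN}\right)
\end{equation}
collisions.

\subsection{The whole history}

It remains to reduce a motion to short intervals and to smaller systems. Here we follow the splitting argument of \cite{Ill,BD2,Bur}, keeping track of the masses.

Write $\hat x=x/|x|$. Call a time interval {\em split} if, on it, $|x|>Q$ and $\hat x$ stays within $1/Q$ of one of its values. In that unit configuration, the centers can be divided into two non-empty groups at distance at least $4/Q$ from each other. Otherwise the diameter would be less than $4N/Q$, and the squared norm would be less than $N\mu(4N/Q)^2=1$. Throughout a split interval, the centers of the two groups are therefore at distance at least $2|x|/Q>2$, and the groups do not interact. Such an interval contains at most $2K(N-1,d,\mu)$ collisions.

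Let $|x|$ attain its minimum $r$ at time $t_0$, and put $f=\la x,v\ra$. We have $\dot f=1$ between collisions, and by (\ref{eq:vir}) the jumps of $f$ are positive. For $t>t_0$ this gives $f\ge t-t_0$, hence
$$|x|^2\ge r^2+(t-t_0)^2.$$
The quantity $|x|^2-f^2$ is constant between collisions, and it decreases at collisions after $t_0$. So it is at most $r^2$, and
\begin{equation}\label{eq:turn}
\left|\frac{d\hat x}{dt}\right|=\frac{\sqrt{|x|^2-f^2}}{|x|^2}\le\frac r{r^2+(t-t_0)^2}\,.
\end{equation}
The same inequalities hold for $t<t_0$, by time reversal. It follows that the two outer intervals, where $|t-t_0|\ge Q\max(r,Q)$, are split. For the middle interval there are two cases.
\begin{itemize}
\item If $r>Q$, then (\ref{eq:turn}) shows that it is a union of at most $2Q^2+1$ split intervals, of length at most $r/Q$.
\item If $r\le Q$, then its length is at most $2Q^2$, and $|x|\le Q+Q^2\le2Q^2$ on it. It is a union of at most $4Q^2H+1$ short intervals.
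\end{itemize}
At most one collision happens at each cut point. Altogether,
$$K(N,d,\mu)\le(N\mu)^C\left(K(N-1,d,\mu)+{\cal L}\right).$$
The same inequality holds for the subsystems, with smaller constants. Since $K(1,d,\mu)=0$, induction gives $K(N,d,\mu)\le(N\mu)^{CN}{\cal L}$. With (\ref{eq:L}) and $d\le2N$, this proves (\ref{eq:up}) and completes the proof of Theorem \ref{th:dim}.

\end{document}
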